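\documentclass[a4paper,12pt,leqno]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\br}{\mathrm{Br}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\spec}{\mathrm{Spec}}
\newcommand{\ext}{\mathrm{Ext}^1}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\aff}{\mathbb{A}}

\title{Brauer invariants of linear algebraic groups:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lourdeaux proved that the normalized Brauer invariants of a smooth connected linear algebraic group $G$, over any field, are classified by the extensions of $G$ by $\gm$. We give a short proof in which the extension is built directly from one central simple algebra, the value of the invariant on the generic torsor. No purity theorem, simplicial scheme or spectral sequence is needed.

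\paragraph{Keywords:} Brauer groups, Central extensions, Cohomological invariants, Generic torsors, Imperfect fields.
\end{abstract}

\setcounter{section}{-1}

\tableofcontents

\section{Introduction}

\paragraph{Background.}
Let $G$ be a smooth connected linear algebraic group over a field $k$. A \emph{Brauer invariant} of $G$ is a family of maps
\[ \lambda : \h^1(L,G) \to \br(L)=\h^2(L,\mathbb{Q}/\mathbb{Z}(1)), \]
indexed by the fields $L \supseteq k$ and compatible with $k$-embeddings. It is \emph{normalized} if it vanishes on trivial torsors. The normalized invariants form a group $\inv(G,\br)_0=\inv^2(G,\mathbb{Q}/\mathbb{Z}(1))_0$.

Blinstein and Merkurjev \cite[Th.~2.4]{BM} identified this group with $\pic(G)$ when $G$ is reductive or $k$ has characteristic zero, by applying Sansuc's exact sequence \cite[Prop.~6.10]{Sa} to a generic torsor. For versions of these results in terms of connecting maps, see \cite[\S 2]{BD} and \cite[Th.~3.2]{BDLM}. Sansuc's sequence depends on $G$ being rational over the separable closure of $k$, which can fail when $k$ is imperfect. The general case is due to Lourdeaux.

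\begin{thm}[{\cite[Th.~0.2]{Lo}}]
\label{thm intro}
For every field $k$ and every smooth connected linear algebraic $k$-group $G$, there is an isomorphism of groups, functorial in $G$,
\[ \ext(G,\gm) \overset{\sim}{\longrightarrow} \inv(G,\br)_0 . \]
\end{thm}

His proof starts from the description of invariants by balanced classes on $\GL_n/G$ \cite[Th.~3.4]{BM}. A Gersten sequence for $\mathbb{Q}/\mathbb{Z}(1)$ and purity turn these into Brauer classes. The spectral sequences of two simplicial schemes then lead to a subgroup of $\pic(G)$, which is identified with $\ext(G,\gm)$ by adapting \cite[Th.~5.6]{CT}. A further argument \cite[Prop.~4.8]{Lo} shows that connecting maps give such an isomorphism. Di Lorenzo and Pirisi \cite{DP} have since compared invariants with Brauer groups for all smooth quotient stacks, again through a Gersten sequence.

\paragraph{What is done here.}
We prove directly that connecting maps give the isomorphism (Theorem \ref{main}). Let $P$ be the generic torsor. The value of a normalized invariant on $P$ is the class of an algebra $A$ which, over $P$, is the endomorphism algebra of a vector bundle $W$. The required extension is
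\[ H=\{ (g,\varphi) \mid g \in G, \ \varphi : W_{xg} \overset{\sim}{\to} W_x \text{ is $A$-linear} \}, \]
and its product is composition. One has to see that this does not depend on the point $x$ of $P$, and is defined over $k$. Both facts hold because $P$ is an intersection of open subsets of an affine space over $k$.

The class of $A$ is never extended to $\GL_n/G$, so ramification and purity play no role. The only cohomology in the proof is that of fields. Apart from basic facts on torsors, divisors and Morita equivalence, we quote Hilbert's Theorem~90 and the classical Theorem \ref{AG}, both of which are also used in \cite{Lo}.

\paragraph{Origin of the ideas.}
Evaluation on the generic torsor is the strategy of \cite[\S 2]{BM}. Lemma \ref{detection} is a case of the detection principle of Rost and Serre \cite{GMS}, proved here by the usual ``no-name'' argument. Lemma \ref{product} consists of easy cases of the additivity of $\pic$ and of Rosenlicht's lemma \cite[\S 6]{Sa}; both also enter the spectral sequence computation of \cite{Lo}. Comparing two pull-backs of $W$ is standard in the descent theory of Azumaya algebras \cite{KO}. The group $H$ imitates Mumford's theta groups \cite[\S 23]{Mu}, and Rosenlicht's lemma already serves to put a group law on a $\gm$-torsor in \cite[Th.~5.6]{CT}.

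\paragraph{Plan.}
Section \ref{sect prelim} contains the facts that do not involve $G$. Section \ref{sect inv} introduces the connecting map and the generic torsor. The theorem is proved in Section \ref{sect main}, and Section \ref{sect comments} adds two comments.

\paragraph{Notation.}
\begin{itemize}
\item The field $k$ is arbitrary, and $G$ is a smooth connected linear algebraic $k$-group. Products without a subscript are taken over $k$. Torsors are right torsors.
\item $L_s$ is a separable closure of a field $L$, and $\sigma,\tau$ range over $\mathrm{Gal}(L_s/L)$. Families indexed by $\sigma$ are locally constant.
\item $\br(L'/L)$ is the kernel of $\br(L) \to \br(L')$.
\item $\ext(G,\gm)$ is the group of classes of extensions $1 \to \gm \to H \overset{q}{\to} G \to 1$ of algebraic $k$-groups, under Baer sum. When $G$ acts on a scheme, we write $xh$ for $x\,q(h)$.
\end{itemize}

\section{Preliminaries}
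\label{sect prelim}

\subsection{Brauer groups}

Recall how $\br(L)$ is identified with $\h^2(L,L_s^\times)$ \cite[X, \S 5]{SeLF}. Let $A$ be a central simple $L$-algebra. Choose an isomorphism $\rho : A \otimes_L L_s \to \mathrm{M}_m(L_s)$ and matrices $b_\sigma \in \GL_m(L_s)$ such that
\begin{equation}
\label{class of A}
\rho(a)\, b_\sigma = b_\sigma\, \sigma(\rho(a)) \qquad \text{for all } a \in A .
\end{equation}
Then $[A]$ is the class of the cocycle $b_\sigma\, \sigma(b_\tau)\, b_{\sigma\tau}^{-1}$.

\begin{thm}[{Auslander--Goldman \cite[Th.~7.2]{AG}}]
\label{AG}
Let $R$ be a regular Noetherian domain with fraction field $F$. Then $\br(R) \to \br(F)$ is injective. In other words, an Azumaya $R$-algebra split by $F$ is isomorphic to $\mathrm{End}_R(W)$ for a finitely generated projective $R$-module $W$.
\end{thm}

In particular $\br(L) \to \br(L(v_1,\dots,v_N))$ is injective for indeterminates $v_i$: take $R=L[v_1,\dots,v_N]$, then set the $v_i$ equal to $0$.

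\subsection{Products with an open subset of affine space}

We say that a morphism defined on $V \times Z$ is \emph{independent of $x \in V$} if it factors through the projection to $Z$.

\begin{lemma}
\label{product}
Let $V$ be a nonempty open subset of $\aff^N_k$, and let $Z$ be a smooth geometrically integral $k$-variety.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $\gm$-torsor over $V \times Z$ is the pull-back of a $\gm$-torsor over $Z$.
\item Let $T \to Z$ be a $\gm$-torsor, let $s : V \times Z \to T$ be a $Z$-morphism, and let $z_0 \in Z(k)$. If $s(x,z_0)$ is independent of $x$, then so is $s(x,z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Represent the torsor by a divisor $D$. The generic fiber of $V \times Z \to Z$ is open in an affine space over a field, so its divisors are principal. We may therefore assume that no component of $D$ dominates $Z$. Each component is then $V \times D'$ for a prime divisor $D'$ of $Z$.

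(b) View $s$ as a rational section of a line bundle on $\aff^N \times Z$. Its divisor is supported outside $V \times Z$. As $Z$ is geometrically integral, each prime divisor outside $V \times Z$ is the divisor of an irreducible polynomial on $\aff^N_k$ with no zero on $V$. So there is $f \in k[V]^\times$ such that $s/f$ has no zero and no pole on $\aff^N \times Z$. Above an affine open subset $\spec(C)$ of $Z$ which trivializes $T$, the section $s/f$ is a unit of $C[v_1,\dots,v_N]$, hence a unit of the domain $C$. Thus $s(x,z)=f(x)s'(z)$ for a section $s'$ of $T$. Taking $z=z_0$ shows that $f$ is constant.
\end{proof}

\section{Brauer invariants: construction and detection}
\label{sect inv}

\subsection{The connecting map}
\label{sect delta}

Let $H$ be an extension of $G$ by $\gm$. It is smooth and geometrically integral, being a $\gm$-torsor over $G$. The subgroup $\gm$ is central, since $G$ is connected and $\mathrm{Aut}(\gm)=\{\pm 1\}$.

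Given a $G$-torsor $Y$ over a field $L \supseteq k$, choose $x \in Y(L_s)$ and elements $h_\sigma \in H(L_s)$ with $\sigma(x)=xh_\sigma$. Let $\delta_H(Y) \in \br(L)$ be the class of the cocycle
\begin{equation}
\label{cocycle}
c_{\sigma,\tau}=h_\sigma\, \sigma(h_\tau)\, h_{\sigma\tau}^{-1} \in L_s^\times .
\end{equation}
This is the usual connecting map. It is a normalized invariant, and $\delta_H(Y)=0$ if and only if $Y \simeq Q/\gm$ for an $H$-torsor $Q$ over $L$ \cite[I, \S 5.7]{SeGC}. We obtain a map
\[ \delta : \ext(G,\gm) \to \inv(G,\br)_0, \qquad H \mapsto \delta_H . \]
It is a homomorphism: in the Baer sum of $H$ and $H'$, the images of the pairs $(h_\sigma,h'_\sigma)$ give the cocycle $c_{\sigma,\tau}c'_{\sigma,\tau}$. It is functorial: for a homomorphism $G' \to G$, the projection $H \times_G G' \to H$ carries the cocycle \eqref{cocycle} of a $G'$-torsor to that of the induced $G$-torsor.

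\subsection{The generic torsor}

Embed $G$ in some $\GL_n$ and consider the $G$-torsor $\pi : \GL_n \to X=\GL_n/G$. Put $K=k(X)$ and $F=k(\GL_n)$. The generic fiber $P=\spec(R)$ of $\pi$ is a $G$-torsor over $K$. It is smooth over $K$, so $R$ is a regular Noetherian domain, and its fraction field is $F$.

\begin{rem}
\label{limit}
\emph{Lemma \ref{product} holds with $P$ in place of $V$.} Indeed, $P$ is the inverse limit of the affine open subsets $V=\pi^{-1}(U)$ of $\aff^{n^2}_k$, where $U$ ranges over the nonempty affine open subsets of $X$. So a $\gm$-torsor over $P \times Z$, or a $Z$-morphism $P \times Z \to T$, extends to some $V \times Z$. The hypothesis at $z_0$ persists because $P$ contains the generic point of $V$.
\end{rem}

\begin{lemma}
\label{detection}
The map $\lambda \mapsto \lambda(P)$ is an injective homomorphism $\inv(G,\br)_0 \to \br(F/K)$.
\end{lemma}

\begin{proof}
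The torsor $P$ has an $F$-point, so $\lambda(P)_F=\lambda(P_F)=0$.

Suppose that $\lambda(P)=0$, and let $Y$ be a $G$-torsor over a field $L \supseteq k$. Since $\h^1(L,\GL_n)=1$, we have $Y \simeq \pi^{-1}(y)$ for some $y \in X(L)$ \cite[I, \S 5.4]{SeGC}. Let $\eta=(\eta_{ij})$ be an $n \times n$ matrix of indeterminates, and put $L'=L(\eta_{ij})$. Left multiplication by $\eta$ gives $Y_{L'} \simeq \pi^{-1}(\eta y)$. The orbit map $\GL_{n,L} \to X$ of $y$ is surjective, so $\eta y \in X(L')$ lies over the generic point of $X$. It therefore defines a $k$-embedding $K \to L'$ for which $Y_{L'} \simeq P_{L'}$. Hence $\lambda(Y)_{L'}=\lambda(P)_{L'}=0$. As $L'/L$ is purely transcendental, $\lambda(Y)=0$.
\end{proof}

\section{Description of the Brauer invariants}
\label{sect main}

\subsection{Statement}

\begin{thm}
\label{main}
The homomorphism $\delta : \ext(G,\gm) \to \inv(G,\br)_0$ is bijective.
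\end{thm}

Since $\delta$ is functorial in $G$, this contains Theorem \ref{thm intro}. By Lemma \ref{detection}, it is enough to prove the following.

\begin{prop}
\label{key}
The homomorphism $\ext(G,\gm) \to \br(F/K)$, $H \mapsto \delta_H(P)$, is bijective.
\end{prop}

\subsection{Proof}

Points are taken with values in a variable commutative $K$-algebra $B$. For a $k$-variety $Z$, the $B$-points of $P \times Z=P \times_K Z_K$ are the pairs $(x,z) \in P(B) \times Z(B)$. An identity between $k$-morphisms can be checked after the faithfully flat base change $P \to \spec(k)$, so in checking one we may assume that a point $x$ of $P$ is given. Lemma \ref{product} is applied to $P$, as Remark \ref{limit} allows.

\paragraph{Step 1: Injectivity.}
Suppose that $\delta_H(P)=0$, so that $P=Q/\gm$ for an $H$-torsor $Q$ over $K$. The $\gm$-torsor $Q \to P$ has a section $s$, by Lemma \ref{product}(a) with $Z=\spec(k)$. Define $\chi : P \times H \to \gm$ by
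\[ s(x)\,h=s(xh)\,\chi(x,h) . \]
Since $\chi(x,1)=1$, Lemma \ref{product}(b) shows that $\chi$ is independent of $x$. So it is a $k$-morphism $H \to \gm$. The defining formula now gives $\chi(hh')=\chi(h)\chi(h')$, and $\chi(t)=t$ for $t \in \gm$. Thus $\chi$ splits the extension.

\medskip
For surjectivity, fix a central simple $K$-algebra $A$ of degree $m$ which is split by $F$. In the remaining steps we construct an extension $H$ with $\delta_H(P)=[A]$.

\paragraph{Step 2: The variety $H$.}
By Theorem \ref{AG}, we can write $A \otimes_K R=\mathrm{End}_R(W)$ with $W$ projective of rank $m$. For $x \in P(B)$, put $W_x=W \otimes_{R,x} B$, so that $A \otimes_K B=\mathrm{End}_B(W_x)$.

Let $g \in G(B)$. By Morita equivalence, $\mathrm{Hom}_{A \otimes B}(W_{xg},W_x)$ is an invertible $B$-module, compatible with base change, whose generators are the isomorphisms. These isomorphisms therefore form a $\gm$-torsor over $P \times G$. By Lemma \ref{product}(a), it is the pull-back of a $\gm$-torsor $q : H \to G$ defined over $k$. This means that we have $A \otimes_K B$-linear isomorphisms
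\[ \varphi_{x,h} : W_{xh} \to W_x \qquad (x \in P(B),\ h \in H(B)), \]
natural in $B$, such that $\varphi_{x,th}=t\varphi_{x,h}$ for $t \in B^\times$, and such that:
\begin{itemize}
\item[$(*)$] every $A \otimes_K B$-linear isomorphism $W_{xg} \to W_x$ equals $\varphi_{x,h}$ for a unique $h \in H(B)$ above $g$.
\end{itemize}
Choose $e \in H(k)$ above $1 \in G(k)$. Then $\varphi_{x,e}$ is multiplication by $f(x)$ for some $f \in R^\times$. After dividing every $\varphi_{x,h}$ by $f(x)$, we may assume that $\varphi_{x,e}=\mathrm{id}$.

\paragraph{Step 3: The group law.}
By $(*)$, there is a unique morphism $\mu : P \times H \times H \to H$ such that $\mu(x,h,h')$ lies above $q(h)q(h')$ and
\[ \varphi_{x,h} \circ \varphi_{xh,h'}=\varphi_{x,\mu(x,h,h')} . \]
We have $\mu(x,e,e)=e$. Apply Lemma \ref{product}(b) with $Z=H \times H$ and $z_0=(e,e)$, taking for $T$ the pull-back of $H \to G$ under $(h,h') \mapsto q(h)q(h')$. It shows that $\mu$ is independent of $x$. So $\mu$ is a $k$-morphism $H \times H \to H$. Writing it as a product, we have
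\begin{equation}
\label{law}
q(hh')=q(h)q(h'), \qquad \varphi_{x,hh'}=\varphi_{x,h} \circ \varphi_{xh,h'} .
\end{equation}

Composition of linear maps is associative and bilinear. By \eqref{law} and the uniqueness in $(*)$, the product is therefore associative, has $e$ as unit, and satisfies $(th)h'=t(hh')=h(th')$. Left multiplication by $h$ is then a morphism of $\gm$-torsors from the fiber of $q$ at $q(h)^{-1}$ to the fiber at $1$. Such a morphism is an isomorphism, so every $h$ has a right inverse. Hence $H$ is an algebraic $k$-group, $q$ is a homomorphism, and $t \mapsto te$ identifies $\gm$ with $\ker(q)$. In other words, $H$ is an extension of $G$ by $\gm$.

\paragraph{Step 4: The class $\delta_H(P)$.}
Choose $x \in P(K_s)$ and $h_\sigma \in H(K_s)$ with $\sigma(x)=xh_\sigma$. Then $\delta_H(P)$ is the class of the cocycle $c_{\sigma,\tau}$ of \eqref{cocycle}.

For $y \in P(K_s)$, write $\sigma$ also for the semilinear bijection $\mathrm{id}_W \otimes \sigma : W_y \to W_{\sigma(y)}$. It commutes with $A$, and the naturality of $\varphi$ gives $\sigma \circ \varphi_{y,h}=\varphi_{\sigma(y),\sigma(h)} \circ \sigma$. So
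\[ u_\sigma=\varphi_{x,h_\sigma} \circ \sigma \]
is a $\sigma$-semilinear automorphism of $W_x$ commuting with $A$. By \eqref{law},
\[ u_\sigma u_\tau
 =\varphi_{x,h_\sigma} \circ \varphi_{xh_\sigma,\sigma(h_\tau)} \circ \sigma\tau
 =\varphi_{x,h_\sigma \sigma(h_\tau)} \circ \sigma\tau
 =c_{\sigma,\tau}\, u_{\sigma\tau} . \]
Choose a basis of $W_x$. It gives an isomorphism $\rho : A \otimes_K K_s \to \mathrm{M}_m(K_s)$, and in coordinates $u_\sigma(w)=b_\sigma\,\sigma(w)$ for some $b_\sigma \in \GL_m(K_s)$. The fact that $u_\sigma$ commutes with $A$ is exactly \eqref{class of A}, and the last display reads $b_\sigma\,\sigma(b_\tau)=c_{\sigma,\tau}\,b_{\sigma\tau}$. Therefore $[A]=\delta_H(P)$.

This proves Proposition \ref{key}, and with it Theorems \ref{main} and \ref{thm intro}. \qed

\section{Comments}
\label{sect comments}

\paragraph{The role of rationality.}
Lemma \ref{product} requires one factor of a product to be rational. Over $K$, the product $P \times_K P=P \times_K G_K$ need not have a rational factor. Over $k$, the same scheme is $P \times G$, and the function field of $P$ is purely transcendental. This is why unipotent and pseudo-reductive groups need no separate treatment, and why $H$ is obtained over $k$ rather than over $K$.

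\paragraph{The classifying space.}
The intermediate result \cite[Th.~3.1]{Lo} concerns the simplicial scheme $\mathrm{B}G^\bullet$. It says that the evaluation map $\xi : \h^2(\mathrm{B}G^\bullet,\gm) \to \inv(G,\br)$ is bijective, and that $\h^2(\mathrm{B}G^\bullet,\gm)/\br(k)$ is naturally isomorphic to $\ext(G,\gm)$. We did not need it, but it follows formally from Theorem \ref{main} and the language of gerbes \cite[Ch.~IV]{Gi}.

Indeed, $\mathrm{B}G^\bullet$ is the nerve of the covering $\spec(k) \to \mathcal{B}G$ of the classifying stack, so $\h^2(\mathrm{B}G^\bullet,\gm)$ classifies $\gm$-gerbes over $\mathcal{B}G$. This group is $\br(k) \oplus M$, where $M$ consists of the gerbes having a $k$-object above the trivial torsor. Such a gerbe is also a gerbe over $k$. Hence it is $\mathcal{B}H$, where $H$ is the automorphism group of that object, an extension of $G$ by $\gm$. So the natural map $\beta : \ext(G,\gm) \to M$, $H \mapsto [\mathcal{B}H]$, is surjective. The fiber of $\mathcal{B}H$ above a torsor $Y$ is the gerbe of liftings of $Y$ to $H$, so $\xi \circ \beta=\delta$, up to a sign fixed by conventions. Since $\delta$ is an isomorphism, so are $\beta$ and $\xi : M \to \inv(G,\br)_0$. Finally, $\xi$ identifies $\br(k)$ with the constant invariants.

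\end{document}
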